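\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hcap}{hcap}
\DeclareMathOperator{\dn}{dn}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Travelling Waves of the Toda Lattice]{Trace Formulas and the Classification of \\ Travelling Waves of the Toda Lattice}
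\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All travelling waves of the Toda lattice are determined. More precisely, we find every real solution on $\bbR$ of the advance--delay equation $c^2\varphi''(\xi)=e^{\varphi(\xi+1)}-2e^{\varphi(\xi)}+e^{\varphi(\xi-1)}$, $c>0$, with no assumption on its size or its behavior at infinity. Each one is a finite-gap solution carrying at most one soliton, and the spectra that occur are parametrized by explicit slit domains. The largest possible number of gaps equals the number of simple positive roots of the linear dispersion relation at the subsonic equilibrium with the same constant of integration. This gives the exact range of parameters in which constants, solitons, and cnoidal waves are the only travelling waves. The classification extends to travelling breathers that recur after a shift by $N$ sites.

The proofs rest on the Herglotz property of a space-time Floquet exponent and on a trace formula that identifies the constant of integration with a half-plane capacity.
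\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Travelling waves in chains of Fermi--Pasta--Ulam type solve differential equations with both advanced and delayed arguments. Such equations have no well-posed initial value problem. Many particular solutions have been constructed, but descriptions of \emph{all} solutions are, to our knowledge, available only at small amplitude. This is so even for the Toda lattice, because inverse scattering requires the behavior of a solution at spatial infinity to be prescribed, and for a general travelling wave this behavior is unknown. In this paper we solve the classification problem for the Toda lattice at all amplitudes.

We first indicate the relevant literature. Variational existence results for solitary and periodic waves are found in \cite{FW94}, \cite{Pa05}, \cite{SW97}, and for fronts in \cite{HR10}. Solitary waves near the speed of sound are studied in \cite{FP99}, and their local uniqueness at high energy in \cite{HM16}. Iooss \cite{Io00} reduced the description of small travelling waves to a finite-dimensional center manifold, and Iooss and James \cite{IJ05} did the same for travelling breathers. For the Toda lattice and its finite-gap solutions we refer to \cite{Te00}, \cite{To89}. Deift, Kriecherbauer, and Venakides \cite{DKV95} obtained time-periodic multi-phase Toda waves by opening small spectral gaps at resonant positions. The papers \cite{DKV95}, \cite{Io00}, \cite{IJ05} are the closest predecessors of the present one.

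In terms of the relative displacements $r_n$, the Toda lattice reads
\begin{equation}
\ddot r_n=e^{r_{n+1}}-2e^{r_n}+e^{r_{n-1}}, \quad (n,t)\in\bbZ\times\bbR. \label{1.1}
\end{equation}
We fix $N\in\bbN=\{1,2,\dots\}$ and $T>0$, put $c=N/T$, and consider the solutions with
\begin{equation}
r_{n+N}(t+T)=r_n(t), \quad (n,t)\in\bbZ\times\bbR. \label{1.2}
\end{equation}
(Negative velocities are covered by time reversal.) For $N\geq2$ these are the travelling breathers of \cite{IJ05}. For $N=1$ they are the travelling waves $r_n(t)=\varphi(n-ct)$, where
\begin{equation}
c^2\varphi''(\xi)=e^{\varphi(\xi+1)}-2e^{\varphi(\xi)}+e^{\varphi(\xi-1)}, \quad \xi\in\bbR. \label{1.3}
\end{equation}
The same equation governs oblique waves of the two-dimensional Toda lattice \cite{CBCK26}. Its classical solutions are the following.

\begin{theorem}[Toda, cf.\ \cite{To89}]\label{t1.1}
In addition to the constants, \eqref{1.3} has periodic solutions of the form $e^{\varphi(\xi)}=A+B\dn^2(k\xi)$, the cnoidal waves. For every $0<P<c^2$ it also has the soliton
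\begin{equation}
e^{\varphi(\xi)}=P+\frac{c^2\kappa^2}{\cosh^2(\kappa\xi)}, \quad \text{where } \sqrt P\sinh\kappa=c\kappa, \; \kappa>0. \label{1.4}
\end{equation}
\end{theorem}

\begin{remark}\label{r1.2}
Among rapidly decaying perturbations of a constant, the uniqueness of the soliton follows from inverse scattering (cf.\ \cite[Ch.\ 13]{Te00} and the discussion in \cite{HM16}). That argument gives no information on waves that decay slowly, decay at one end only, or do not decay.
\end{remark}

For $N=1$ our principal results can be described as follows. Let $\Lambda(\xi)=\max(1-|\xi|,0)$. Every solution of \eqref{1.3} is bounded, and $K=\Lambda*e^{\varphi}-c^2\varphi$ is constant. Unless $\varphi\equiv\log c^2$, the equation $P-c^2\log P=K$ has two roots $P_-<c^2<P_+$. Let $\nu$ be the number of simple roots $k>0$ of the dispersion relation
\begin{equation}
c^2k^2=4P_+\sin^2(k/2). \label{1.5}
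\end{equation}
Then $\varphi$ is either a $g$-gap solution with $0\leq g\leq\nu$, or a single soliton on a $g$-gap background with $0\leq g\leq\nu-1$, and all these cases occur for the given $c$ and $K$. The list in Theorem \ref{t1.1} is therefore complete if and only if $c/\sqrt{P_+}\geq0.2172\ldots$. A wave that has a limit at one end is always a constant or a soliton \eqref{1.4}. Theorems \ref{t5.3} and \ref{t6.1} contain the full parametrization and the sharp count for all $N$.

Several ingredients of the proofs are classical. That a monodromy matrix with finitely many simple branch points leads to finite-gap coefficients goes back to Hochstadt \cite{Ho65}. Monodromy in the time variable was used for boundary value problems in, e.g., \cite{LF15}. The parametrization of spectra by slit domains is due to Marchenko and Ostrovskii \cite{MO75}; their slits form a comb, while ours are attached to both sides of a common mast. We use exponential Herglotz representations as in \cite{GS96}, \cite{Te98}.

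Section \ref{s2} contains a priori bounds. In Section \ref{s3} we introduce the space-time monodromy matrix and derive the trace formula. Section \ref{s4} deals with the relevant conformal maps. The spectral characterization of \eqref{1.2} is proved in Section \ref{s5}, and Section \ref{s6} determines the number of gaps.

\section{A Priori Bounds for Travelling Waves and Breathers}\label{s2}

In this section we show that \eqref{1.2} forces a solution to be bounded.

\begin{hypothesis}\label{h2.1}
Let $r_n\in C^2(\bbR)$, $n\in\bbZ$, be real-valued and satisfy \eqref{1.1} and \eqref{1.2}.
\end{hypothesis}

Write $r_n(t)=\varphi_n(n-ct)$. Then $\varphi_{n+N}=\varphi_n$ and
\begin{equation}
c^2\varphi_n''(\xi)=e^{\varphi_{n+1}(\xi+1)}-2e^{\varphi_n(\xi)}+e^{\varphi_{n-1}(\xi-1)}. \label{2.1}
\end{equation}
We put $\ol\varphi=N^{-1}\sum_{n=0}^{N-1}\varphi_n$ and $F=N^{-1}\sum_{n=0}^{N-1}e^{\varphi_n}$.

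\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1}. Then
\begin{equation}
K=\Lambda*F-c^2\,\ol\varphi \label{2.2}
\end{equation}
is constant, and $r$ and $\dot r$ are bounded on $\bbZ\times\bbR$ in terms of $N$, $T$, and an upper bound for $K$.
\end{lemma}

\begin{proof}
Since $(\Lambda*F)''=F(\cdot+1)-2F+F(\cdot-1)$, summing \eqref{2.1} over $n$ gives $(\Lambda*F)(\xi)-c^2\ol\varphi(\xi)=K+L\xi$ for some $K,L\in\bbR$. Let $J=[x-1,x+1]$. The convolution of $\Lambda$ with the indicator function of $J$ is at least $1/2$ on $J$, so
\[
\int_J\big(\tfrac12F-c^2\ol\varphi\big)\,d\xi\leq2(K+Lx).
\]
There are $\delta,C>0$, depending only on $c$, such that $\frac12e^s-c^2s\geq\delta(e^s+|s|)-C$ for all $s\in\bbR$. Hence
\begin{equation}
\frac\delta N\sum_{n=0}^{N-1}\int_J\big(e^{\varphi_n}+|\varphi_n|\big)\,d\xi\leq2(C+K+Lx), \quad x\in\bbR. \label{2.3}
\end{equation}
The left-hand side is positive for every $x$, and so $L=0$. By \eqref{2.1} and \eqref{2.3}, the norms of $\varphi_n$ and $\varphi_n''$ in $L^1(J)$ are bounded uniformly in $x$. This bounds $\varphi_n$ and $\varphi_n'$.
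\end{proof}

Next we pass to Flaschka's variables. Put $a_n=\frac12e^{r_n/2}$, choose $b_0(0)\in\bbR$, and define $b$ by $\dot b_0=2(a_0^2-a_{-1}^2)$ and $b_{n+1}-b_n=\dot r_n/2$. Then \eqref{1.1} becomes
\begin{equation}
\dot a_n=a_n(b_{n+1}-b_n), \quad \dot b_n=2(a_n^2-a_{n-1}^2). \label{2.4}
\end{equation}

\begin{lemma}\label{l2.3}
Assume Hypothesis \ref{h2.1}. Then $b_{n+N}(t+T)=b_n(t)$, and $b-b_0(0)$ is bounded in terms of $N$, $T$, and an upper bound for $K$.
\end{lemma}

\begin{proof}
By \eqref{1.2} and \eqref{2.4}, $d=b_{n+N}(t+T)-b_n(t)$ is independent of $n$ and $t$. Write $b_n(t)=B_n(n-ct)$ and $\ol B=N^{-1}\sum_{n=0}^{N-1}B_n$. Then $B_{n+N}=B_n+d$, and \eqref{2.4} yields
\[
-2c\ol B{}'(\xi)=F(\xi)-F(\xi-1), \quad \ol B(\xi+1)-\ol B(\xi)+\frac dN=-\frac c2\,\ol\varphi{}'(\xi).
\]
The first identity says that $2c\ol B(\xi)+\int_{\xi-1}^\xi F$ is constant, so the oscillation of $\ol B$ is bounded. Averaging the second identity over long intervals then gives $d=0$. Finally, $B_n'$ and $B_{n+1}(\cdot+1)-B_n$ are bounded by \eqref{2.4} and Lemma \ref{l2.2}, and hence so is $B_n-\ol B$.
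\end{proof}

\section{Weyl--Titchmarsh Functions, Monodromy, and a Trace Formula}\label{s3}

In this section we construct a Floquet exponent for the shift by $(N,T)$. The symmetry \eqref{1.2} is not assumed until Theorem \ref{t3.3}.

\begin{hypothesis}\label{h3.1}
Let $(a,b)$ be a real solution of \eqref{2.4} with $a_n(t)>0$ that is bounded on $\bbZ\times I$ for every compact interval $I$.
\end{hypothesis}

The associated Jacobi operators in $\ell^2(\bbZ)$ are
\[
(H(t)\psi)_n=a_n(t)\psi_{n+1}+a_{n-1}(t)\psi_{n-1}+b_n(t)\psi_n,
\]
and we write $H=H(0)$. The following facts are taken from \cite[Ch.\ 12]{Te00}. Every bounded Jacobi operator $H$ is the initial value of exactly one solution as in Hypothesis \ref{h3.1}, and all $H(t)$ are unitarily equivalent. For each $z\in\bbC$ the system
\begin{equation}
H(t)\psi=z\psi, \quad \dot\psi_n=a_n\psi_{n+1}-a_{n-1}\psi_{n-1} \label{3.1}
\end{equation}
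has a two-dimensional space of solutions. For nonreal $z$ it has nonzero solutions $\psi_\pm$ that are square summable near $\pm\infty$ for all $t$.

In terms of $\Psi_n=(\psi_n,a_n\psi_{n+1})^\top$, the system \eqref{3.1} reads
\begin{equation}
\Psi_{n+1}=\begin{pmatrix}0&1/a_n\\-a_n&(z-b_{n+1})/a_n\end{pmatrix}\Psi_n, \quad
\dot\Psi_n=\begin{pmatrix}b_n-z&2\\-2a_n^2&z-b_n\end{pmatrix}\Psi_n. \label{3.2}
\end{equation}
We define the monodromy matrix by $\Psi_N(T)=M(z)\Psi_0(0)$. It is entire, real on $\bbR$, and has determinant one.

Let $m_+(z;n,t)$ and $m_-(z;n,t)$ be the Weyl--Titchmarsh functions of the restrictions of $H(t)$ to $[n+1,\infty)$ and $(-\infty,n]$, and put
\begin{equation}
\mu_+=\frac{a_n\psi_{+,n+1}}{\psi_{+,n}}=-a_n^2m_+, \quad
\mu_-=\frac{\psi_{-,n}}{a_n\psi_{-,n+1}}=-m_-, \quad
W=\begin{pmatrix}1&\mu_-\\\mu_+&1\end{pmatrix}. \label{3.3}
\end{equation}
Then $-\mu_\pm$ are Herglotz functions, that is, they map the open upper half-plane $\bbC_+$ analytically into itself. They are analytic for $|z|>\|H\|$, with
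\begin{equation}
\mu_+=\frac{a_n^2}z\Big(1+\frac{b_{n+1}}z+O(z^{-2})\Big), \quad \mu_-=\frac1z+O(z^{-2}). \label{3.4}
\end{equation}
Together they determine the sequences $a_{n+\,\cdot}(t)$ and $b_{n+\,\cdot}(t)$, see \cite[Ch.\ 2]{Te00}. The columns of $W$ are proportional to $\Psi_\pm$, so $W$ is invertible for nonreal $z$. We abbreviate $W_0=W(z;0,0)$ and $W_1=W(z;N,T)$.

Let $G_{jk}(z)=\langle\delta_j,(H-z)^{-1}\delta_k\rangle$. Expressing $G_{jk}$ through $\psi_\pm$ at $(n,t)=(0,0)$, one finds
\begin{equation}
\calG:=\begin{pmatrix}G_{00}&a_0G_{01}-\frac12\\a_0G_{01}-\frac12&a_0^2G_{11}\end{pmatrix}
=\frac1{\mu_+\mu_--1}\begin{pmatrix}\mu_-&\frac{1+\mu_+\mu_-}2\\\frac{1+\mu_+\mu_-}2&\mu_+\end{pmatrix}, \label{3.5}
\end{equation}
and therefore
\begin{equation}
X:=W_0\diag(1,-1)W_0^{-1}=2\begin{pmatrix}-\calG_{12}&\calG_{11}\\-\calG_{22}&\calG_{12}\end{pmatrix}. \label{3.6}
\end{equation}
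With the principal branch of the logarithm, we now define for $z\in\bbC_+$,
\begin{equation}
w_H(z)=\int_0^T\big[z-b_0(t)-2\mu_+(z;0,t)\big]\,dt-\sum_{n=0}^{N-1}\log\frac{\mu_+(z;n,T)}{a_n(T)}. \label{3.7}
\end{equation}

\begin{lemma}\label{l3.2}
Assume Hypothesis \ref{h3.1}. Then $w_H$ is a Herglotz function. For large $|z|$ it has a convergent expansion with real coefficients,
\begin{equation}
w_H(z)=Tz+N\log z+\gamma_0+\gamma_1z^{-1}+O(z^{-2}), \label{3.8}
\end{equation}
where
\begin{equation}
\gamma_0=-\int_0^Tb_0\,dt-\sum_{n=0}^{N-1}\log a_n(T), \quad \gamma_1=-2\int_0^Ta_0^2\,dt-\sum_{n=1}^Nb_n(T). \label{3.9}
\end{equation}
Moreover,
\begin{equation}
M=W_1\diag\Big(e^{-w_H},\,e^{w_H}\frac{\det W_0}{\det W_1}\Big)W_0^{-1}, \quad z\in\bbC_+. \label{3.10}
\end{equation}
\end{lemma}

\begin{proof}
Since $\Im\mu_+<0$ on $\bbC_+$, each term of \eqref{3.7} has positive imaginary part. The expansion follows from \eqref{3.4}. By \eqref{3.2} and \eqref{3.3}, $\dot\psi_{+,0}/\psi_{+,0}=b_0-z+2\mu_+$ and $\psi_{+,n+1}/\psi_{+,n}=\mu_+/a_n$. Thus $\psi_{+,N}(T)=e^{-w_H}\psi_{+,0}(0)$, and $M$ maps the first column of $W_0$ to $e^{-w_H}$ times that of $W_1$. It maps the second column of $W_0$ to a multiple of that of $W_1$, and the factor is fixed by $\det M=1$.
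\end{proof}

\begin{theorem}\label{t3.3}
Assume Hypothesis \ref{h2.1}. Then
\begin{equation}
M=\cosh(w_H)I_2-\sinh(w_H)X, \quad \tr M=2\cosh w_H. \label{3.11}
\end{equation}
The function $w_H$ does not change if the solution is translated in $n$ or $t$, and the constant \eqref{2.2} satisfies the trace formula
\begin{equation}
K=\frac2T(c\gamma_0-\gamma_1)-2c^2\log2. \label{3.12}
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas \ref{l2.2} and \ref{l2.3}, Hypothesis \ref{h3.1} holds and $W_1=W_0$. So \eqref{3.11} follows from \eqref{3.10}.

The transfer matrix of \eqref{3.2} from $(0,0)$ to $(n,t)$ equals the one from $(N,T)$ to $(n+N,t+T)$. Hence translating the solution replaces $M$ by a conjugate matrix. For large real $z$ one has $w_H>0$, so $\tr M$ determines $w_H$, and $w_H$ is unchanged.

Let $\langle f\rangle$ be the limit of $(NS)^{-1}\sum_{n=0}^{N-1}\int_0^Sf_n(t)\,dt$ along a sequence $S\to\infty$ for which it exists for $f=r,e^r,b$. These means are invariant under translations in $n$ and $t$. Averaging \eqref{3.9} over the translates of the solution gives
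\[
\gamma_0=-T\langle b\rangle-N\big(\tfrac12\langle r\rangle-\log2\big), \quad \gamma_1=-\tfrac T2\langle e^r\rangle-N\langle b\rangle.
\]
Averaging \eqref{2.2} gives $K=\langle e^r\rangle-c^2\langle r\rangle$. Since $cT=N$, this proves \eqref{3.12}.
\end{proof}

\section{Conformal Maps onto Antenna Domains}\label{s4}

In this section we determine all functions with the properties found for $w_H$.

\begin{definition}\label{d4.1}
A Herglotz function $w$ is called \emph{admissible} if it has a convergent expansion \eqref{3.8} with real coefficients, and $\cosh w$ extends to an entire function that is real on $\bbR$.
\end{definition}

\begin{definition}\label{d4.2}
Let $h\geq\pi N$. Choose $\alpha_j\geq0$ for the integers $1\leq j\leq h/\pi$, and $\beta_j\geq0$ for the integers $N<j\leq h/\pi$. The \emph{antenna} with these data is the domain $\Omega$ obtained from
\[
\Omega_0=\bbC_+\setminus\{\zeta:\Re\zeta\leq0,\ \Im\zeta\leq\pi N\}
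\]
by removing the \emph{mast} $[0,ih]$ and the segments $[i\pi j,i\pi j+\alpha_j]$ and $[i\pi j-\beta_j,i\pi j]$. Those of the latter segments that have positive length are called right and left \emph{teeth}. We call $\Omega$ \emph{capped} if either $h=\pi N$ and $\alpha_N>0$, or $h=\pi j$ for some integer $j>N$ and $\alpha_j\beta_j>0$.
\end{definition}

\begin{theorem}\label{t4.3}
$(i)$ Every admissible $w$ maps $\bbC_+$ conformally onto an antenna $\Omega$. Every antenna is the image of an admissible $w$, which is unique up to $z\mapsto z+s$, $s\in\bbR$. \\
$(ii)$ An admissible $w$ extends continuously to $\bbR$. There is a set
\[
\Sigma=\bigcup_{j=0}^g[E_{2j},E_{2j+1}], \quad E_0<E_1<\dots<E_{2g+1},
\]
such that $\Re w=0$ on $\Sigma$ and $\Im w\in\pi\bbZ$ on $\bbR\setminus\Sigma$. With $R(z)=\prod_j(z-E_j)$, the function $\sinh(w)/\sqrt R$ is entire. \\
$(iii)$ If $\Omega$ is not capped, then $\sinh w$ has no zero in $\bbR\setminus\Sigma$, and $g$ is the number of teeth. If $\Omega$ is capped, then $\sinh w$ has exactly one zero $\lambda_0\in\bbR\setminus\Sigma$, and $g+1$ is the number of teeth. In this case $\lambda_0<E_0$ if $h=\pi N$, and $\lambda_0$ lies in a bounded gap of $\Sigma$ otherwise.
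\end{theorem}

\begin{proof}
Let $w$ be admissible and $D=\cosh w$. The function $(w')^2=(D')^2/(D^2-1)$ is meromorphic in $\bbC$ and tends to $T^2$ at infinity, so it is rational. At nonreal points it has even nonnegative order, since $w'$ is analytic in $\bbC_+$ and $D$ is real. The same holds at real points with $D^2\neq1$. At a real zero of $D^2-1$ of order $k$ it has order $k-2$. Consequently $D^2-1$ has finitely many real zeros $E_j$ of odd order, and
\begin{equation}
w'=TQ/\sqrt R, \quad R(z)=\prod_j(z-E_j), \label{4.1}
\end{equation}
where $Q$ is a real monic polynomial and $\deg R=2\deg Q$. As $N\geq1$, $w'$ is not constant. Thus $\deg R=2g+2$ with $g\geq0$. We use the branch $\sqrt R\sim z^{g+1}$, which is analytic off $\Sigma$.

By \eqref{4.1}, $w$ is continuous up to $\bbR$. Since $D^2>1$ near $\pm\infty$, we have $D^2\leq1$ on $\Sigma$ and $D^2\geq1$ on $\bbR\setminus\Sigma$. So $\Re w=0$ on $\Sigma$, and $\Im w$ is a constant multiple of $\pi$ on each component of $\bbR\setminus\Sigma$. By \eqref{3.8} it is $0$ on $(E_{2g+1},\infty)$ and $\pi N$ on $(-\infty,E_0)$. The function $\sinh(w)/\sqrt R$ is real on $\bbR\setminus\{E_j\}$ and its square is entire, so it is entire by reflection. This proves $(ii)$.

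By Rolle's theorem, $Q$ has a zero $\lambda_j$ in each of the $g$ bounded gaps. Its one remaining zero $\lambda_*$ is then real. Write
\[
w'(z)=T(z-\lambda_*)\Phi(z), \quad \Phi(z)=\frac{\prod_{j=1}^g(z-\lambda_j)}{\sqrt{R(z)}}.
\]
The boundary values of $\Phi$ are positive on $(E_{2g+1},\infty)$ and on $(E_{2j-1},\lambda_j)$. They are negative on $(-\infty,E_0)$ and on $(\lambda_j,E_{2j})$, and they lie in $-i(0,\infty)$ inside the bands of $\Sigma$.

We follow $w(\lambda)$ as $\lambda$ decreases from $+\infty$. If $\lambda_*\geq E_{2g+1}$, then $\Im w$ would decrease from $0$ along the last band, which is impossible. So $\lambda_*<E_{2g+1}$, and $w$ first runs along the real axis from $+\infty$ to $0$. As long as $\lambda>\lambda_*$, it moves up the imaginary axis along the bands, and along each gap it runs to the right and back. For $\lambda<\lambda_*$ it moves down the imaginary axis along the bands, and along each gap it runs to the left and back. Finally it leaves along $\Im\zeta=\pi N$ towards $\Re\zeta=-\infty$. There are three possibilities at the turning point.

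(a) $\lambda_*\in\Sigma$. Every gap produces one tooth, there is at most one tooth at the top, and there is none at the top if $h=\pi N$. Here $\Re w\neq0$ on $\bbR\setminus\Sigma$.

(b) $\lambda_*$ lies in the $j$th gap. Then $\lambda_*\neq\lambda_j$, since $w$ cannot be monotone on a gap. Along this gap $w$ runs to the right, then to the left, and then to the right again. It starts and ends on the imaginary axis, so it crosses that axis exactly once in between. This gap produces a right and a left tooth at the top, and $h>\pi N$.

(c) $\lambda_*<E_0$. Then $h=\pi N$. On $(-\infty,E_0)$ the path runs from $i\pi N$ to the right and then to $\Re\zeta=-\infty$. It crosses the imaginary axis exactly once and produces a right tooth at the top.

In all cases $w(\bbR)$ is the boundary of an antenna $\Omega$, and $\Omega$ is capped precisely in cases (b) and (c). This proves $(iii)$.

The slits in $\Omega_0$ are traversed once in each direction. The argument principle on large half-disks therefore shows that $w$ takes each value in $\Omega$ exactly once and no value outside $\ol\Omega$. Suppose that $w(z_0)=w(\lambda)$ with $z_0\in\bbC_+$ and $\lambda\in\bbR$. Then the images of a small disk at $z_0$ and of a disjoint half-disk at $\lambda$ have an open set in common. Some value outside $\partial\Omega$ is thus taken twice, a contradiction. So $w$ is a conformal map onto $\Omega$.

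Conversely, let $\Omega$ be an antenna and $w\colon\bbC_+\to\Omega$ a conformal map that fixes $\infty$. The finite vertices of $\Omega$ have angles $\pi/2$, $3\pi/2$, or $2\pi$, and its two unbounded sides are horizontal and point in opposite directions. By the Schwarz--Christoffel formula, $w'$ is analytic at infinity, with real Taylor coefficients and a positive limit. Rescaling $z$ makes this limit $T$. The heights of the two unbounded sides show that the coefficient of $z^{-1}$ in $w'$ is $N$ and that the constant term of $w$ is real. Thus \eqref{3.8} holds. Since $\partial\Omega\subset i\bbR\cup(\bbR+i\pi\bbZ)$, the function $\cosh w$ is real on $\bbR$, and hence entire. Two admissible maps onto $\Omega$ differ by an automorphism of $\bbC_+$ that is asymptotic to $z$ at infinity, that is, by a real translation.
\end{proof}

The translation $z\mapsto z+s$ adds $Ts$ to $\gamma_0$ and $Ns$ to $\gamma_1$. The right-hand side of \eqref{3.12} therefore depends only on the antenna, and we denote it by $K(\Omega)$.

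\begin{remark}\label{r4.4}
For the constant solution $e^r=P$, $b=0$, formula \eqref{3.7} gives
\[
w(z)=T\sqrt{z^2-P}+N\log\frac{z+\sqrt{z^2-P}}{\sqrt P}.
\]
Here $\Sigma=[-\sqrt P,\sqrt P]$, $\lambda_*=-c$, and $K=P-c^2\log P$. If $P\geq c^2$, the antenna has no teeth and its height is
\begin{equation}
h(P)=\max_{0\leq\theta\leq\pi}\big(T\sqrt P\sin\theta+N\theta\big). \label{4.2}
\end{equation}
In particular, $P=c^2$ corresponds to $\Omega_0$, and $K(\Omega_0)=K_0:=c^2-c^2\log c^2$. If $P<c^2$, the antenna is capped, with $h=\pi N$ and a single tooth.
\end{remark}

Let $A\subset\bbC_+$ be bounded, with $\bbC_+\setminus A$ a simply connected domain. Its half-plane capacity is defined by the expansion $f(z)=z-\hcap(A)z^{-1}+O(z^{-2})$ of the conformal map $f\colon\bbC_+\to\bbC_+\setminus A$ normalized in this way. It is strictly increasing in $A$, and it is continuous under Carath\'eodory convergence of $\bbC_+\setminus A$ for uniformly bounded $A$, see \cite[Ch.\ 3]{La05}.

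\begin{lemma}\label{l4.5}
Let $w_0$ be an admissible map onto $\Omega_0$. Then every antenna satisfies
\begin{equation}
K(\Omega)=K_0+2\hcap\big(\bbC_+\setminus w_0^{-1}(\Omega)\big). \label{4.3}
\end{equation}
In particular, $K(\Omega')>K(\Omega)$ if $\Omega'\subsetneq\Omega$, and for fixed $h$ the value $K(\Omega)$ depends continuously on the numbers $\alpha_j$, $\beta_j$.
\end{lemma}

\begin{proof}
Choose the admissible map $w$ onto $\Omega$ so that $\gamma_0(w)=\gamma_0(w_0)$. The map $f=w_0^{-1}\circ w$ is real on $\bbR$ outside a compact set, so it has a Laurent expansion at infinity. Inserting \eqref{3.8} in $w_0\circ f=w$ gives
\[
f(z)=z+T^{-1}\big(\gamma_1(w)-\gamma_1(w_0)\big)z^{-1}+O(z^{-2}).
\]
Now compare with \eqref{3.12}.
\end{proof}

\section{The Spectral Characterization of Travelling Waves and Breathers}\label{s5}

In this section we characterize the initial data of all solutions with the symmetry \eqref{1.2}.

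\begin{definition}\label{d5.1}
A bounded Jacobi operator $H$ is \emph{reflectionless} on $\Sigma$ if
\begin{equation}
\mu_+(\lambda+i0;0,0)\,\ol{\mu_-(\lambda+i0;0,0)}=1 \, \text{ for a.e.\ $\lambda\in\Sigma$}. \label{5.1}
\end{equation}
For admissible $w$, let $\calR(w)$ be the set of all bounded Jacobi operators that are reflectionless on $\Sigma$ and whose spectrum is contained in $\Sigma\cup\{\lambda_0\}$. Here $\lambda_0$ is omitted if the antenna is not capped.
\end{definition}

Condition \eqref{5.1} says that complex conjugation interchanges the two eigenspaces of $X(\lambda+i0)$. By \eqref{3.6} it is therefore equivalent to $\calG(\lambda+i0)$ having purely imaginary entries for a.e.\ $\lambda\in\Sigma$. Since a Herglotz function has nonzero boundary values a.e., it implies $\Im G_{00}(\lambda+i0)>0$ a.e.\ on $\Sigma$, and hence $\Sigma\subseteq\sigma(H)$.

\begin{lemma}\label{l5.2}
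Let $H\in\calR(w)$. Put $p(z)=z-\lambda_0$ if the antenna is capped, and $p=1$ otherwise. Then the entries of $p\sqrt R\,X$ are polynomials.
\end{lemma}

\begin{proof}
Let $v\in\bbR^2\setminus\{0\}$ and $u=v_1\delta_0+v_2a_0\delta_1$. Then
\[
f(z)=v^\top\calG(z)v=\langle u,(H-z)^{-1}u\rangle-v_1v_2
\]
is a Herglotz function, so it has the exponential representation
\[
f(z)=\exp\bigg[C+\int_\bbR\Big(\frac1{\lambda-z}-\frac\lambda{1+\lambda^2}\Big)\,\Xi(\lambda)\,d\lambda\bigg], \quad \Xi(\lambda)=\frac1\pi\arg f(\lambda+i0).
\]
We have $\Xi=1/2$ a.e.\ on $\Sigma$. On each of the finitely many components of $\bbR\setminus\sigma(H)$, the function $f$ is real and strictly increasing. There $\Xi$ takes the values $0$ and $1$ and has at most one jump, which is downward. Hence $f$ is a constant times a finite product of factors $(z-x)^{\varepsilon(x)}$, where $-\varepsilon(x)$ is the jump of $\Xi$ at $x$. The exponents are $\pm1/2$ at the points $E_j$. All other exponents equal $1$, except possibly for an exponent $-1$ at $\lambda_0$. Thus $p\sqrt R\,f$ is a polynomial. Polarization and \eqref{3.6} complete the proof.
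\end{proof}

We can now prove our first principal result.

\begin{theorem}\label{t5.3}
$(i)$ Assume Hypothesis \ref{h2.1}. Then $w_H$ is admissible and $H\in\calR(w_H)$. \\
$(ii)$ Let $w$ be admissible, with antenna $\Omega$, and let $H\in\calR(w)$. Then the solution $(a,b)$ with initial value $H$ gives a solution $r=\log(4a^2)$ of \eqref{1.1} and \eqref{1.2}. It satisfies $w_H=w$ and $K=K(\Omega)$.
\end{theorem}

\begin{proof}
$(i)$ By Lemma \ref{l3.2} and \eqref{3.11}, $w=w_H$ is admissible and
\[
X=\big(\cosh(w)I_2-M\big)/\sinh w.
\]
The numerator is entire and real on $\bbR$. On $\Sigma$ the denominator is purely imaginary and nonzero a.e., so $H$ is reflectionless on $\Sigma$. On $\bbR\setminus(\Sigma\cup\{\lambda_0\})$ the denominator is real and nonzero. Hence $\calG$ is continuous up to this set and real on it, and the spectral measures of $\delta_0$ and $\delta_1$ vanish there. Since these two vectors generate $\ell^2(\bbZ)$ under $H$, we obtain $\sigma(H)\subseteq\Sigma\cup\{\lambda_0\}$.

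$(ii)$ Define
\[
\widetilde M=W_0\diag(e^{-w},e^w)W_0^{-1}=\cosh(w)I_2-\frac{\sinh w}{p\sqrt R}\,\big(p\sqrt R\,X\big).
\]
By Theorem \ref{t4.3} and Lemma \ref{l5.2}, $\widetilde M$ is entire, and its determinant is one. So $Y=M\widetilde M^{-1}$ is entire. By \eqref{3.10},
\begin{equation}
Y=W_1\diag\Big(e^{w-w_H},\,e^{w_H-w}\frac{\det W_0}{\det W_1}\Big)W_0^{-1}, \quad z\in\bbC_+. \label{5.2}
\end{equation}
The functions $w-w_H$, $W_0$, $W_1$ are analytic at infinity, where $w-w_H$ is real and $W_0=W_1=I_2$. By Liouville's theorem, $Y=\diag(\eta,\eta^{-1})$ with a constant $\eta>0$.

By \eqref{5.2}, $Y$ maps each column of $W_0$ to a multiple of the corresponding column of $W_1$. This means that
\[
\mu_\pm(z;N,T)=\eta^{\mp2}\mu_\pm(z;0,0).
\]
Since $z\mu_-\to1$ by \eqref{3.4}, we get $\eta=1$ and $W_1=W_0$. Therefore $a_{n+N}(T)=a_n(0)$ and $b_{n+N}(T)=b_n(0)$ for all $n$. Uniqueness for \eqref{2.4} now gives \eqref{1.2}. Finally, \eqref{5.2} yields $e^{w-w_H}=1$. Hence $w=w_H$, and $K=K(\Omega)$ by \eqref{3.12}.
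\end{proof}

The sets $\calR(w)$ are described by the following known result.

\begin{theorem}[{\cite{EMT09}, \cite{GT96}, \cite[Chs.\ 8, 9, 11, 13, 14]{Te00}}]\label{t5.4}
Let $\Sigma$ be a union of $g+1$ disjoint, nondegenerate compact intervals, and let $\lambda_0\in\bbR\setminus\Sigma$. \\
$(i)$ The Jacobi operators with spectrum $\Sigma$ that are reflectionless on $\Sigma$ form a $g$-dimensional torus $\calT(\Sigma)$. The corresponding \emph{$g$-gap solutions} of \eqref{2.4} are quasi-periodic in $n$ and $t$ and are given by theta functions. They are constant for $g=0$ and cnoidal for $g=1$. \\
$(ii)$ The Jacobi operators with spectrum $\Sigma\cup\{\lambda_0\}$ that are reflectionless on $\Sigma$ are obtained from $\calT(\Sigma)$ by double commutation, and are parametrized by $\calT(\Sigma)\times(0,\infty)$. The corresponding \emph{one-soliton solutions on a $g$-gap background} approach solutions from $\calT(\Sigma)$ as $n\to\pm\infty$. For $g=0$ they are Toda's solitons.
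\end{theorem}

Concerning $(ii)$, we recall that double commutation inserts or removes one isolated eigenvalue, and that these two operations are inverse to each other. It acts on $\psi_+$ and $\psi_-$ by one and the same linear transformation, which is real for real $z$, and hence it preserves \eqref{5.1}.

Adding a constant to $b$ translates $z$ and leaves $r$ unchanged. Theorems \ref{t4.3}, \ref{t5.3}, and \ref{t5.4} therefore give the complete list of solutions.

\begin{corollary}\label{c5.5}
The set of all solutions of \eqref{1.1} and \eqref{1.2} is a disjoint union indexed by the antennas. An antenna that is not capped contributes the torus $\calT(\Sigma)$ of $g$-gap solutions. A capped antenna contributes $\calT(\Sigma)$ and, in addition, the family $\calT(\Sigma)\times(0,\infty)$ of one-soliton solutions with eigenvalue $\lambda_0$.
\end{corollary}

\begin{corollary}\label{c5.6}
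Assume Hypothesis \ref{h2.1}, and suppose that some sequence of space-time translates of $r$ converges locally uniformly to a constant. Then $r$ is constant, or $r_n(t)=\varphi(n-ct-\xi_0)$ with $\varphi$ as in \eqref{1.4}. In particular, there are no fronts and no localized travelling breathers other than the solitons.
\end{corollary}

\begin{proof}
By Lemmas \ref{l2.2} and \ref{l2.3} and by \eqref{2.4}, a subsequence of the translates of $(a,b)$ converges locally uniformly to a solution of \eqref{2.4} with constant $a$, and hence with constant $b$. The monodromy matrices converge as well, and they all have the trace $2\cosh w_H$. So $w_H$ is the function associated with a constant solution, and $g=0$ by Remark \ref{r4.4}. By Corollary \ref{c5.5}, $r$ is a constant or a soliton, and by \eqref{1.2} the soliton has velocity $c$.
\end{proof}

\section{The Number of Gaps and the Linear Dispersion Relation}\label{s6}

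In this final section we fix the constant of integration $K$. For $K>K_0$ let $P_-<c^2<P_+$ be the roots of $P-c^2\log P=K$. Let $\nu=\nu(K)$ be the number of simple solutions $\theta\in(0,\pi)$ of
\begin{equation}
T\sqrt{P_+}\sin\theta+N\theta\in\pi\bbZ. \label{6.1}
\end{equation}
The solutions of \eqref{6.1} correspond to those plane waves $\cos(2\theta n+2\sqrt{P_+}\,t\sin\theta)$ of the linearization at $e^r=P_+$ that have the symmetry \eqref{1.2}. Our second principal result shows that this linear count is exact at all amplitudes.

\begin{theorem}\label{t6.1}
Consider the solutions of \eqref{1.1} and \eqref{1.2} with a given value $K$ of \eqref{2.2}. \\
$(i)$ If $K<K_0$ there are none. If $K=K_0$ the only one is $r\equiv\log c^2$. \\
$(ii)$ If $K>K_0$, each of them is a $g$-gap solution with $0\leq g\leq\nu$, or a one-soliton solution on a $g$-gap background with $0\leq g\leq\nu-1$. \\
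$(iii)$ For every $K>K_0$, all the cases listed in $(ii)$ occur.
\end{theorem}

\begin{proof}
Part $(i)$ follows from Theorem \ref{t5.3}, Lemma \ref{l4.5}, and Remark \ref{r4.4}.

$(ii)$ Let $\Omega_h$ be the antenna of height $h$ without teeth, and put $h_+=h(P_+)>\pi N$, so that $K(\Omega_{h_+})=K$. Let $J\geq N$ be the largest integer with $\pi J<h_+$. The left-hand side of \eqref{6.1} is strictly concave. It rises from $0$ to $h_+$ and then falls to $\pi N$. In $(0,\pi)$ it thus takes each of the values $\pi,\dots,\pi N$ once, and each of the values $\pi(N+1),\dots,\pi J$ twice. Hence
\begin{equation}
\nu=2J-N. \label{6.2}
\end{equation}

Let $\Omega$ be an antenna of height $h$ with $K(\Omega)=K$. If it has no teeth, then $g=0$ and it is not capped. Otherwise $\Omega\subsetneq\Omega_h$, and Lemma \ref{l4.5} gives $K(\Omega_h)<K(\Omega_{h_+})$. So $h<h_+$, and $\Omega$ has at most $J$ right teeth and $J-N$ left teeth. The assertion follows from \eqref{6.2}, Theorem \ref{t4.3}\,$(iii)$, and Corollary \ref{c5.5}.

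$(iii)$ Fix $h\in[\pi N,h_+)$ and a nonempty set of positions for teeth on the mast of height $h$. Let $\Omega^s$ be the antenna that has teeth of length $s$ at exactly these positions. By Lemma \ref{l4.5}, $K(\Omega^s)$ is continuous and increasing in $s$, and $K(\Omega^0)<K$.

We claim that $K(\Omega^s)\to\infty$ as $s\to\infty$. For each $s>0$ choose an operator $H$ that belongs to $\Omega^s$ in the sense of Theorem \ref{t5.3}. Add a constant to $b$ so that $b_0(0)=0$, and take $\lambda_0\in\sigma(H)$ if $\Omega^s$ is capped. If $K(\Omega^s)$ were bounded, Lemmas \ref{l2.2} and \ref{l2.3} would bound $a$, $1/a$, and $b$ uniformly in $s$. Then $|\tr M|$ would be uniformly bounded on the convex hull of $\sigma(H)$. But the tip of a tooth is the image under $w_H$ of a point of this hull, and $|\tr M|=2\cosh s$ at that point. This proves the claim, so $K(\Omega^s)=K$ for some $s>0$.

For $1\leq g\leq\nu$, take $h\in(\pi J,h_+)$ and any $g$ of the $\nu$ available positions. This gives $g$-gap solutions, and the case $g=0$ is realized by $e^r=P_\pm$. For $1\leq g\leq\nu-1$, take $h=\pi J$ and $g+1$ positions, including all those at the top. This gives a capped antenna, and hence a soliton on a $g$-gap background. Finally, \eqref{1.4} with $P=P_-$ is a soliton on a background with $g=0$.
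\end{proof}

For travelling waves this takes the following form. Put
\[
s_1=\max_{x\geq\pi}\frac{|\sin x|}x=0.2172\ldots.
\]

\begin{corollary}\label{c6.2}
Let $N=1$ and $K>K_0$. Then $\nu$ is the number of simple positive roots of \eqref{1.5}, and it is odd. The solutions of \eqref{1.3} with $\Lambda*e^\varphi-c^2\varphi=K$ are as follows. \\
$(i)$ If $c\geq s_1\sqrt{P_+}$, they are the constants $\log P_\pm$, the translates of the soliton \eqref{1.4} with $P=P_-$, and cnoidal waves. \\
$(ii)$ If $c<s_1\sqrt{P_+}$, then $\nu\geq3$. In addition to solutions of the kinds in $(i)$, there are $g$-gap profiles for each $2\leq g\leq\nu$, and solitons on $g$-gap backgrounds for each $1\leq g\leq\nu-1$. There are no further solutions.
\end{corollary}

\begin{proof}
Suppose that the left-hand side of \eqref{6.1} equals $\pi j$. Then $k=2(\pi j-\theta)$ is positive and satisfies $\sqrt{P_+}\,|\sin(k/2)|=ck/2$. This sets up a bijection with the positive roots of \eqref{1.5} that preserves simplicity. By \eqref{6.2}, $\nu$ is odd. There is exactly one root in $(0,2\pi)$, and it is simple. There are simple roots beyond $2\pi$ if and only if $c/\sqrt{P_+}<s_1$. Now apply Theorem \ref{t6.1}.
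\end{proof}

\begin{remark}\label{r6.3}
For $N=1$, a capped antenna with $h=\pi$ has only one tooth. A soliton whose eigenvalue lies outside the convex hull of $\Sigma$ can therefore be a travelling wave only on a constant background. The solitons in Corollary \ref{c6.2}\,$(ii)$ have their eigenvalue in a bounded gap. The simplest ones belong to $h=2\pi$, $\alpha_1=0$, $\alpha_2\beta_2>0$, and their profiles approach cnoidal waves as $\xi\to\pm\infty$. For $N\geq2$, on the other hand, the antennas with $h=\pi N$, $\alpha_N>0$, and further teeth give travelling breathers with $\lambda_0<E_0$ and nonconstant quasi-periodic tails.
\end{remark}

\begin{remark}\label{r6.4}
For fixed $K>K_0$, the $\nu$-gap solutions depend on $2\nu$ parameters: the height $h\in(\pi J,h_+)$, the $\nu-1$ ratios of the lengths of the teeth, and a point of $\calT(\Sigma)$. When all solutions of \eqref{6.1} are simple, this is the dimension of the space of bounded solutions of the linearized problem at $e^r=P_+$ with $K$ fixed. In this sense Theorem \ref{t6.1} is a global counterpart, for the Toda potential, of the local reductions in \cite{Io00}, \cite{IJ05}.
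\end{remark}

\end{document}
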